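\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\title{\bf Index formulas on stratified manifolds\\ with and without symmetry conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a cohomological index formula for all elliptic operators of order zero on a compact
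stratified manifold with any number of strata. We deduce that, under any orientation-reversing
symmetry, the index is a sum of explicit homotopy invariants of the symbols on the strata.
This removes the involution and admissibility hypotheses from a theorem of Savin and Sternin.
The orientation hypothesis cannot be removed.
\end{abstract}

\section{Introduction}

We study the index problem for pseudodifferential operators ($\psi$DO) of order zero on a compact
stratified manifold $\cM=\cM_0\supset\cM_1\supset\dots\supset\cM_r$, with no restriction on $r$.
In the calculus of \cite{NSS1,NSS2} an operator $D$ has one symbol $\sigma_j(D)$ for each stratum.
The interior symbol $\sigma_0(D)$ is matrix-valued, and the others take values in operators on
cones. If all of them are invertible, then $D$ is Fredholm, and one wants to compute its index
from them.

Topological answers of two kinds are known. Those of the first kind write the index as a sum of
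homotopy invariants of the individual symbols, and they require a symmetry condition. They were
found by Schulze, Sternin and Shatalov \cite{SSS} for conical points and by Nazaikinskii, Savin,
Sternin and Schulze \cite{NSSS} for edges. For arbitrary $r$, Savin and Sternin
\cite[Theorem 7.1]{SaSt} proved that
\begin{equation}\label{old}
\ind D=\frac12\ind_t(D\cup D)+\frac12\sum_{j=1}^r\ind\Op\bigl(\sigma_j(D)[G\sigma_j(D)]^{-1}\bigr)
\end{equation}
for operators invariant under a symmetry $G=(g,h,e,f)$. They impose three conditions on the
automorphism $h$ of the cotangent bundle: it reverses orientation, it is an involution, and it is
\emph{admissible}, that is, induced by automorphisms of the cotangent bundles of the singular
strata. On many manifolds there is no such $h$, for instance if $\cM_r$ is a point or a
two-sphere.

Answers of the second kind need no symmetry and use an embedding in Euclidean space. Debord,
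Lescure and Nistor \cite{DLN} proved a $K$-theoretic index theorem for isolated conical points.
For manifolds with boundary, Carrillo Rouse, Lescure and Monthubert \cite{CLM} wrote the index as
the integral of a Chern character over a ``singular normal bundle'', and proposed corners as a
further problem. For stratifications of any length one has the homotopy classification of
elliptic operators \cite{NSS2}, Poincar\'e duality \cite{DLR}, and an index formula for operators
of Dirac type \cite{AG}; see also \cite{FST} for analytic formulas for corner operators. We know of no
cohomological formula that covers all elliptic operators for arbitrary $r$.

This paper gives results of both kinds.
\begin{enumerate}
\item For \emph{every} elliptic operator one has $\ind D=\langle\ch[\gamma(D)],[Y]\rangle$
(Theorem~\ref{general}). The space $Y$ is glued from the normal bundles of the strata in $\RR^N$,
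and $\gamma(D)$ is given by an explicit formula at each point: it is the multiplicative commutator
of the Bott element with the operator obtained by freezing the coefficients of $D$.
\item The index is a sum of explicit homotopy invariants of the symbols under every
orientation-reversing symmetry, which need be neither involutive nor admissible
(Theorem~\ref{main}). Such symmetries exist on all stratified manifolds. For admissible $h$ the
formula is exactly \eqref{old}, now without the condition $h^2=Id$.
\item For orientation-preserving symmetries of finite order there is no such decomposition
(Proposition~\ref{sharp}).
\end{enumerate}
In the absence of symmetry we do not obtain local expressions, such as $\eta$-forms, for the
contributions of individual strata.

Section~\ref{s2} collects the facts about the calculus that we use. The general formula is stated
in Section~\ref{s3} and proved in Section~\ref{s4}. Section~\ref{s5} derives a surgery theorem from
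it, and Sections~\ref{s6} and~\ref{s7} apply this theorem to symmetric operators. A computation
with characteristic classes is placed in the Appendix.

The proof of the general formula magnifies $\cM\subset\RR^N$ at all points and all scales. For a
smooth manifold this is the deformation to the normal cone used by Connes \cite[II.5]{Con}, and
$Y$ is the counterpart of the space in \cite{CLM}. The pairing of an operator with a family of
$K$-theory classes goes back to Atiyah \cite{At}, and we describe limits by tangent measures in the
spirit of Preiss \cite{Pr}. The passage from a surgery theorem to \eqref{old} follows
\cite{SaSt}. Our surgery, however, is performed on $Y$, and it needs no involution.

\section{$\Psi$DO and tangent cones}\label{s2}

\paragraph{1. Stratified manifolds.}
Let $\cM$ be a compact stratified manifold of dimension $n\ge1$ in the sense of \cite{NSS2}; we
number the strata as in \cite{SaSt}. The open stratum $\cM_j^\circ=\cM_j\setminus\cM_{j+1}$ is the
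interior of a compact manifold with corners $M_j$, its blowup. We put $M=M_0$ and write
$\pi:M\to\cM$ for the projection. A singular point is the center of a chart with values in
$\RR^k\times K_\Omega$, where $K_\Omega$ is the cone over a compact stratified manifold $\Omega$,
the \emph{link} of the point. The coordinates are $(t,\rho,\omega)$, and the metric is
$dt^2+d\rho^2+\rho^2d\omega^2$.

A \emph{flag} is a sequence $x=(x^1,\dots,x^m)$ in which $x^1\in\cM$ and each next point belongs to
the link of the preceding one. The strata of the links inherit their numbers from $\cM$, so the
points of a flag lie in strata with numbers $j_1>\dots>j_m$. We say that the flag \emph{contains}
these numbers. By the construction of the blowup, $M_j$ is the set of flags with $j_m=j$, and $m-1$
is the codimension of the face to which $x$ belongs. For $i<j$, the flags in $M_i$ containing $j$
form a closed face $\partial_jM_i$. Truncation of flags is a fibration $\partial_jM_i\to M_j$.

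The cotangent bundle $T^*\cM_i$ is a vector bundle over $M_i$. Over $\partial_jM_i$ it is the direct
sum of a \emph{horizontal} part, the pull-back of $T^*\cM_j$, and a \emph{vertical} part, formed by
the covectors along the cone. The dual bundle $T\cM_i$ splits accordingly.

\paragraph{2. Embeddings and tangent cones.}
\begin{lemma}\label{embed}
There is an injective, locally bi-Lipschitz map $\iota:\cM\to\RR^N$, smooth on $M$, such that
$d\iota:T\cM\to\RR^N$ takes the horizontal and vertical parts to orthogonal subspaces. If two
stratified manifolds coincide near their singular sets, then their embeddings can be chosen to
coincide near these sets.
\end{lemma}
\begin{proof}
Call a function on $\cM$, smooth on $M$, \emph{pure} if near each singular point it is either
constant on the cones or zero on the stratum through that point. Products of pure functions are
pure. We construct an embedding with pure components by induction on $r$. If $\iota_\Omega$ is such
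an embedding of a link, then $\iota_\alpha=(t,\rho,\rho\,\iota_\Omega(\omega))$ is such an embedding
of a chart. Take finitely many charts and cutoff functions $\varphi_\alpha$ in them, constant on the
cones near each stratum, so that every point has a neighborhood where some $\varphi_\alpha$
equals~$1$. Then $\iota=(\varphi_\alpha,\varphi_\alpha\iota_\alpha)_\alpha$ is injective and locally
bi-Lipschitz. Over a singular point the differential of a pure function is either horizontal or
vertical, which gives the orthogonality. For the last assertion, use the same charts near the
singular sets.
\end{proof}

We identify $\cM$ with its image. For $x\in\cM_j^\circ$ and a chart centered at $x$, put
$$
\iota_x(t,\rho,\omega)=\lim_{\lambda\to0}\lambda^{-1}\bigl(\iota(\lambda t,\lambda\rho,\omega)-x\bigr).
$$
This map is bi-Lipschitz. Its image $C_x$ is the \emph{tangent cone} at $x$. The difference
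$d\iota-d\iota_x$ is a continuous section of $T^*\cM\otimes\RR^N$ that vanishes on $\pi^{-1}(x)$.
Integrating it along curves, we see that the map $\psi=\iota\circ\iota_x^{-1}$, defined on a small
neighborhood $O$ of zero in $C_x$, satisfies
\begin{equation}\label{strict}
\psi(w)-\psi(w')=w-w'+o(|w-w'|)\qquad\text{as }w,w'\to0.
\end{equation}
The construction can be repeated: $C_{(x^1,x^2)}$ is the tangent cone of $C_{x^1}$ at the point with
coordinates $(0,1,x^2)$, and so on. For each flag $x\in M_j$, $j\geq1$, we obtain a cone
\begin{equation}\label{cone}
C_x=\{t+\rho\, b_x(\omega):\ t\in T_x,\ \rho\ge0,\ \omega\in\Omega\},\qquad 0\ne b_x(\omega)\perp T_x.
\end{equation}
Here $\Omega$ is the link of the last point of $x$, $T_x=d\iota(T_x\cM_j)$, and $b_x$ is the image of
the radial vector under $d\iota$. The blowup of $\Omega$ is the fiber $F_x\subset M$ of
$\partial_jM\to M_j$ over $x$. So on the smooth stratum of $C_x$ we have the map
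$\theta_x(t+\rho b_x(\omega))=\omega\in F_x$. For $j=0$ we have $C_x=T_x$, and we put $F_x=\{x\}$,
$\theta_x\equiv x$.

\paragraph{3. Pseudodifferential operators.}
We equip $\cM$ and the cones $C_x$ with the $n$-dimensional volume induced from $\RR^N$. It differs
from the measure of \cite{NSS2} by a positive continuous factor on the blowup, so the $L^2$-spaces
are the same. For $D\in\Psi(\cM)$ and $x\in M_j$ put
$$
D_x=\sigma_j(D)(x,-i\partial/\partial t):L^2(C_x)\longrightarrow L^2(C_x).
$$
If the stratum is a point, $D_x$ is the Mellin convolution defined by the conormal symbol. We use
the following facts. The first three are from \cite{NSS1}; see also \cite[Section 2]{NSS2}.
\begin{enumerate}
\item[(P1)] $\Psi(\cM)$ is a diffeomorphism invariant $C^*$-algebra containing $C(M)$ and the compact
operators $\mathcal K$. Its elements commute with $C(\cM)$ modulo $\mathcal K$. The symbol map
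identifies $\Psi(\cM)/\mathcal K$ with the algebra of compatible collections
$(\sigma_0,\dots,\sigma_r)$.
\item[(P2)] The map $D\mapsto D_x$ is a $*$-homomorphism. The operator $D_x$ commutes with dilations
and with translations along $T_x$. It commutes with $C_0(C_x)$ modulo compact operators.
\item[(P3)] For $x\in\cM_j^\circ$, the operator $D_x$ is the \emph{infinitesimal operator} of $D$
at~$x$. That is, if $Uf=f\circ\psi^{-1}$, extended by zero outside $\psi(O)$, and $\chi_\delta$ is the
characteristic function of the ball $|w|<\delta$, then
\begin{equation}\label{freeze}
\|(DU-UD_x)\chi_\delta\|\to0\qquad\text{as }\delta\to0.
\end{equation}
The compatibility conditions say that, for each flag $x$ and each point $\omega$ of its link,
$D_{(x,\omega)}$ is in the same sense the infinitesimal operator of $D_x$ at $b_x(\omega)$.
\item[(P4)] Let all symbols of an elliptic operator $P$ be equal to $1$, except for
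$q=\sigma_j(P)$ on a singular stratum of positive dimension. Then $q$ has compact fiber variation
and equals $1$ over $\partial M_j$. It defines an operator $\Op(q)$ on $M_j^\circ$ with
operator-valued symbol in the sense of Luke, and $\ind P=\ind\Op(q)$. See \cite{NSS2} and
\cite[Section 6 and step~1 of the proof of Theorem 7.1]{SaSt}.
\end{enumerate}
To treat operators between vector bundles $E,F$ over $M$, we embed the bundles in trivial ones.
Then $D_x$ acts between sections of $\theta_x^*E$ and $\theta_x^*F$.

\section{Index of an arbitrary elliptic operator}\label{s3}

Adding a zero coordinate if necessary, we assume that $N$ is odd. Homology is rational and has
closed supports; it is dual to \v Cech cohomology with compact supports.

\paragraph{1. Normal space.}
Let $\nu_j=\{(x,v):x\in M_j,\ v\in\RR^N/T_x\}$. The part $\nu_j^\circ$ of this bundle over
$\cM_j^\circ$ is the normal bundle of a submanifold of $\RR^N$, and hence an oriented $N$-manifold.
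Put
$$
Y=\nu_0\sqcup\nu_1\sqcup\dots\sqcup\nu_r,\qquad S=Y\setminus(\nu_0^\circ\cup\dots\cup\nu_r^\circ).
$$
To a point $\zeta=(x,v)\in Y$ we assign the measure
\begin{equation}\label{mu}
\mu_\zeta(f)=\int_{C_x}f(w-v,\theta_x(w))\,dw,\qquad f\in C_c(\RR^N\times M).
\end{equation}
The \emph{normal space} is the set $Y$ with the weakest topology in which all functions
$\zeta\mapsto\mu_\zeta(f)$ are continuous. Let $Y_j\subset Y$ consist of the points whose flag
contains $j$, and let $p_j:Y_j\to M_j$ be the truncation of the flag.

\begin{proposition}\label{top}
{\rm1.} The space $Y$ is locally compact and metrizable. The sets $Y_j$ are closed, the maps $p_j$
are continuous, and the sets $\nu_j^\circ=Y_j\setminus S$ are open. The topology induced on
$\nu_j^\circ$ and on $Y_0=\nu_0$ is the usual one.

{\rm2.} One has $\dim S\le N-1$. There is a unique class $[Y]\in H_N(Y)$ that restricts to the
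fundamental class of each $\nu_j^\circ$.
\end{proposition}

\paragraph{2. Class of the symbol.}
The spaces $\cH_\zeta=L^2(\mu_\zeta)\simeq L^2(C_x-v)$ form a continuous field of Hilbert spaces,
generated by the sections $f\in C_c(\RR^N\times M)$. Functions on $\RR^N$ act on $\cH_\zeta$ by
multiplication, and $D_x$ acts there after translation by $v$. A field of compact operators is
continuous if, near each point, it can be approximated in norm by finite sums of operators
$\langle\,\cdot\,,f\rangle f'$.

Fix a \emph{Bott element}, that is, a continuous map $u:\RR^N\to U(d)$ equal to $1$ outside the unit
ball and such that $\langle\ch[u],[\RR^N]\rangle=1$. For an elliptic operator $D$ put
\begin{equation}\label{gamma}
\gamma(D)(x,v)=u\,D_x\,u^{-1}D_x^{-1}\quad\text{on }L^2(\mu_{x,v},F)\otimes\CC^d .
\end{equation}
By (P3), the value of $\gamma(D)$ at $\zeta\in Y_j$ depends only on the symbol $\sigma_j(D)$ over the
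point $p_j(\zeta)$.

\begin{proposition}\label{cont}
$\gamma(D)-1$ is a continuous field of compact operators with compact support in $Y$.
\end{proposition}

A countably generated field of Hilbert spaces is a direct summand of a trivial one \cite{DD}.
Extending $\gamma(D)$ by the identity, we obtain a map of $Y$ into the group of invertible operators
of the form $1+\text{compact}$. It defines a class $[\gamma(D)]\in K^1_c(Y)$.

\begin{theorem}\label{general}
For every elliptic operator $D$ on a compact stratified manifold,
\begin{equation}\label{formula}
\ind D=\langle\ch[\gamma(D)],[Y]\rangle.
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{general}}\label{s4}

The two propositions will be proved along the way.

\paragraph{1. Rescaling.}
Let $Z=(\RR^N\times(0,1])\sqcup Y$. For $\zeta=(y,\e)\in Z\setminus Y$ put
$$
\mu_\zeta(f)=\e^{-n}\int_{\cM}f\Bigl(\frac{z-y}{\e},z\Bigr)dz,\qquad \cH_\zeta=L^2(\mu_\zeta)\simeq L^2(\cM).
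$$
On $Y$ we set $y=x^1$ and $\e=0$. Give $Z$ the weakest topology in which $y$, $\e$ and all
$\mu_\zeta(f)$ are continuous.

Let $\cI$ be the set of finite sums of products of operators $D\in\Psi(\cM)$ and functions
$\varphi\in C_c(\RR^N)$, where each product contains at least one function. An expression $B\in\cI$
defines an operator $B_\zeta$ on every $\cH_\zeta$; over $Y$ one replaces each $D$ by $D_x$.

\begin{lemma}\label{limit}
Let $\zeta_m=(y_m,\e_m)$, where $\e_m\to0$ and $\dist(y_m,\cM)=O(\e_m)$. After passing to a
subsequence, $\zeta_m$ converges to a point $\zeta\in Y$, and there are uniformly bounded operators
$U_m:\cH_\zeta\to\cH_{\zeta_m}$ such that
\begin{equation}\label{conv}
\|U_mf-f\|\to0,\qquad\|B_{\zeta_m}-U_mB_\zeta U_m^*\|\to0
\end{equation}
for all $f\in C_c(\RR^N\times M)$ and $B\in\cI$.
\end{lemma}
\begin{proof}
We pass to subsequences without mention.

1. Choose $z_m\in\cM$ such that $(y_m-z_m)/\e_m\to q$ and $z_m\to x^1$. Let $(t_m,\rho_m,\omega_m)$ be
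the coordinates of $\psi^{-1}(z_m)\in C_{x^1}$; if $x^1$ is a smooth point, put $\rho_m=0$. Translate
the cone by $-t_m$. There are two cases.

If $\rho_m/\e_m$ is bounded, dilate by $1/\e_m$. Our points then converge in $C_{x^1}$, and we stop.

Otherwise $\e_m/\rho_m\to0$ and $\omega_m\to x^2$. Dilate by $1/\rho_m$. We are back in the initial
situation, with $(\cM,z_m,\e_m)$ replaced by $(C_{x^1},b_{x^1}(\omega_m),\e_m/\rho_m)$. The new limit
point lies in a stratum with a smaller number.

After at most $r+1$ steps we therefore stop with a flag $x$ and a limit point $w\in C_x$. Put
$v=w+q$ and $\zeta=(x,v)$.

2. Compose the maps $\psi$, the translations and the dilations of these steps. We obtain uniformly
bi-Lipschitz maps $\psi_m$ from open subsets of $C_x-v$ onto open subsets of $(\cM-y_m)/\e_m$. Fix a
ball in $\RR^N$. For large $m$, the parts of the two spaces in this ball lie in the domain and in
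the image of $\psi_m$. For points of the ball, every map $\psi$ in the composition is evaluated on a
set that shrinks to zero. By \eqref{strict}, on the ball $\psi_m$ tends uniformly to the identity
and its Jacobian tends uniformly to $1$. Moreover, the point of $M$ represented by $\psi_m(w'-v)$
tends uniformly to $\theta_x(w')$, since at each step $t$ and $\rho$ tend to zero. Hence
$\zeta_m\to\zeta$. The operators $U_mf=f\circ\psi_m^{-1}$, extended by zero, satisfy the first
relation in \eqref{conv}, and for $\varphi\in C_c(\RR^N)$
\begin{equation}\label{almost}
\|\varphi U_m-U_m\varphi\|+\|(U_m^*U_m-1)\varphi\|+\|(U_mU_m^*-1)\varphi\|\to0 .
\end{equation}

3. Move $D$ through the factors of $U_m\varphi$ one at a time. Use \eqref{freeze} at each map $\psi$,
and (P2) at each translation and dilation. This gives $\|(DU_m-U_mD_x)\varphi\|\to0$. Together with
\eqref{almost}, it gives the second relation in \eqref{conv} for $B=D\varphi$, and by taking
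adjoints for $B=\varphi D$. Every product in $\cI$ can be written as
$(D_1\varphi_1)\cdots(D_k\varphi_k)(\varphi D)$, so the general case follows from \eqref{almost}.
\end{proof}

\paragraph{2. Proof of Proposition~\ref{top}.}
Let $x\in M_j$. The support of $\mu_{x,v}$ projects onto $F_x\subset M$. By \eqref{cone}, its slice
over a point of $F_x$ is the affine space $T_x-v$ if $j=0$, and a half-space with boundary $T_x-v$
if $j\ge1$. The flag $x$ contains a number $l\ge1$ if and only if $F_x\subset\partial_lM$, and then
$p_l(x,v)$ is the image of $F_x$ in $M_l$. So the measure determines $(x,v)$, and $Z$ is metrizable.

Each point of the support of a limit of measures is a limit of points of their supports. Hence, for
$l\ge1$, the set $Y_l$ is closed and $p_l$ is continuous. For the same reason $x^1$ depends
continuously on the measure, so $Z$ induces the original topology on $Y$. The map $\nu_0\to Y$ is
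continuous, and it is proper because $\mu_{x,v}\to0$ as $v\to\infty$. Thus it is a closed embedding.

Let $x\in\cM_j^\circ$, and represent normal vectors by $v\perp T_x$. For a sequence with
$y_m\to x$, the procedure of Lemma~\ref{limit} stops at its first step exactly when
$\dist(y_m,\cM_j)=O(\e_m)$. Applying this to all subsequences, we find that $(y_m,\e_m)\to(x,v)$ if
and only if $\e_m\to0$ and, for large $m$,
\begin{equation}\label{collar}
y_m=x_m+\e_mv_m,\qquad (x_m,v_m)\to(x,v)\ \text{ in }\nu_j^\circ .
\end{equation}
In particular, $\nu_j^\circ$ lies in the closure of $Z\setminus Y$. The same argument for a cone $C_x$
shows that $(x,v+b_x(\omega)/\e)\to((x,\omega),v)$ as $\e\to0$. By induction on the length of the
flag, $Z\setminus Y$ is dense in $Z$.

By Lemma~\ref{limit}, the closure $Z_R$ of the set $\{\e>0,\ \dist(y,\cM)\le R\e\}$ is compact. It
contains the open set of those $\zeta$ for which $\mu_\zeta$ does not vanish on $\{|w|<R\}\times M$.
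Hence $Z$ is locally compact. By \eqref{collar} and density, the map
$(x,v,\e)\mapsto(x+\e v,\e)$, extended by the identity for $\e=0$, gives local coordinates in $Z$ near
each point of $\nu_j^\circ$. This proves assertion~1.

The set $S$ is the union of the restrictions of the bundles $\nu_j$ to the open faces of positive
codimension. These are manifolds of dimension less than $N$. By \eqref{cone} and \eqref{mu} they are
mapped continuously and injectively into $Y$. So $S$ is a countable union of compact sets of
dimension less than $N$, and $\dim S\le N-1$ by the sum theorem of dimension theory. Therefore
$H_N(S)=0$, and a class in $H_N(Y)$ is determined by its restriction to $Y\setminus S$.

Finally, apply the boundary map to the fundamental class of the open subset $\RR^N\times(0,1)$ of
$Z$. With a suitable orientation the result is
\begin{equation}\label{bord}
[\RR^N\times\{1\}]-[Y],
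\end{equation}
which defines $[Y]$. The coordinates $(x,v,\e)$ show that $[Y]$ restricts to $[\nu_j^\circ]$. \qed

\paragraph{3. Proof of Proposition~\ref{cont}.}
We prove more: \emph{if $B\in\cI$ and all operators $B_\zeta$ are compact, then they form a continuous
field with compact support in $Z$.} The support lies in some $Z_R$, and continuity on $Z\setminus Y$
is clear.

In Lemma~\ref{limit} we have $\langle U_m\xi,U_m\eta\rangle\to\langle\xi,\eta\rangle$ for all
$\xi,\eta\in\cH_\zeta$. Hence $\|U_mKU_m^*\|\to\|K\|$ for compact $K$. Let $k$ be a finite sum of
operators $\langle\,\cdot\,,f\rangle f'$. By \eqref{conv},
$\|B_{\zeta_m}-k_{\zeta_m}\|\to\|B_\zeta-k_\zeta\|$ whenever points $\zeta_m\in Z\setminus Y$ tend to
$\zeta\in Y$. Since $Z\setminus Y$ is dense, the function $\|B_\zeta-k_\zeta\|$ is continuous at the
points of $Y$. At any given point it can be made arbitrarily small by the choice of $k$. This proves
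the claim.

Now take $B=[u,D]u^{-1}R$, where $R$ is an almost inverse of $D$. It is a matrix over $\cI$, it is
compact by (P1) and (P2), and over $Y$ it equals $\gamma(D)-1$. \qed

\paragraph{4. Computation of the index.}
Suppose first that $\ind D\le0$. After a finite rank perturbation, $D$ is injective. Put
$R=(D^*D)^{-1}D^*$ and $Q=1-DR$. Then $Q$ is a projection of rank $-\ind D$. Consider on $Z$ the field
$$
\Gamma=u\,(Q+Du^{-1}R).
$$
Since $RD=1$, $QD=0$ and $RQ=0$, it has the inverse $(Q+DuR)u^{-1}$. By the preceding paragraph,
$$
\Gamma-1=(u-1)Q+[u,D]u^{-1}R
$$
is a continuous field of compact operators with compact support. So $\Gamma$ defines a class in
$K_c^1(Z)$. Over $Y$ we have $\Gamma=\gamma(D)$, because $Q_x=0$. Since \eqref{bord} is a boundary,
$$
\langle\ch[\gamma(D)],[Y]\rangle=\langle\ch[\Gamma|_{\e=1}],[\RR^N]\rangle .
$$
For $\e=1$ the element $u$ acts on $L^2(\cM)$ as multiplication by $u(z-y)$. Replace it by
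$u(sz-y)$, $0\le s\le1$. This is a compactly supported homotopy of $\Gamma|_{\e=1}$. For $s=0$ the
matrix $u(-y)$ commutes with $D$, and we arrive at the family $u(-y)Q+(1-Q)$. The map $y\mapsto-y$
reverses orientation, as $N$ is odd. So the Chern number of this family is
$-\operatorname{rank}Q=\ind D$.

If $\ind D>0$, then \eqref{formula} is already proved for $D^*$ and for $D\oplus D^*$. Both sides are
additive, so it holds for $D$. Theorem~\ref{general} is proved. \qed

\section{Surgery in the normal space}\label{s5}

\paragraph{1. Boundary automorphisms.}
\begin{definition}\label{defh}
A \emph{boundary automorphism} is a collection $h=(h_j)$ of continuous automorphisms of the vector
bundles $T^*\cM_j|_{\partial M_j}$ such that, for $i<j$,
\begin{equation}\label{corner}
h_i=h_j\oplus Id
\end{equation}
at those points of $\partial_jM_i$ that lie over $\partial M_j$. The direct sum refers to the horizontal
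and vertical parts. We say that $h$ \emph{reverses orientation} if $\det h_j<0$ for all $j$. It is
\emph{admissible} if the $h_j$, $j\ge1$, are extended to automorphisms over $M_j$ so that
\eqref{corner} holds on the whole of $\partial_jM_i$.
\end{definition}

The admissible case is the one considered in \cite{SaSt}. In general, \eqref{corner} concerns only
corners of codimension at least two. It makes the action
$(h_j^*\sigma_j)(x,\xi)=\sigma_j(x,h_j\xi)$ respect the compatibility conditions between the boundary
values of the symbols. For $r=1$ it is empty.

Let $\cM$ and $\cM'$ be compact stratified manifolds that are identified near their singular sets.
Let $D$ and $D'$ be elliptic operators on them, acting in bundles that are also identified there.
Write $\sigma_j,\sigma_j'$ for their symbols. We assume that
\begin{equation}\label{match}
\sigma_j'=h_j^*\sigma_j\quad\text{over }\partial M_j,\qquad j\ge0,
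\end{equation}
where $h$ is a boundary automorphism that reverses orientation.

Glue $T^*\cM'$ to $T^*\cM$ over $\partial M$ by $h_0$. We obtain a vector bundle $\cT$ over the closed
manifold $M\cup_{\partial M}M'$. The standard orientations of the two halves agree and define a class
$[\cT]$. (Cotangent bundles are oriented so that the Atiyah--Singer formula has no sign.) The interior
symbols glue to an elliptic symbol $\widehat\sigma_0$ on $\cT$. Put
\begin{equation}\label{indt}
\ind_t(D\cup D')=\langle\ch[\widehat\sigma_0]\Td(\cT\otimes\CC),[\cT]\rangle .
\end{equation}
This is the topological index of \cite{SaSt}. In that paper whole neighborhoods of the boundaries are
identified, but they cancel in the fundamental cycle, so the number is the same.

\paragraph{2. Gluing of normal spaces.}
Embed $\cM$ and $\cM'$ in $\RR^L$ so that the embeddings agree near the singular sets. Regard $\RR^L$ as
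the first summand in $\RR^N=\RR^L\oplus\RR^L\oplus\RR$. The normal spaces $Y$ and $Y'$ then coincide
over a neighborhood of the singular set. In particular, they have the same subset $S$.

For $x\in\partial M_j$ let $\Lambda_j(x)\in GL(L,\RR)$ be the inverse transpose of $h_j$ on $T_x$ and
the identity on the orthogonal complement. The closed sets $Y_j\cap Y_l$, $j<l$, cover $S$. On
$Y_j\cap Y_l$ put $\Lambda=\Lambda_j\circ p_j$. These definitions agree on overlaps by \eqref{corner}
and the orthogonality in Lemma~\ref{embed}. So $\Lambda$ and $\Lambda^{-1}$ are bounded continuous
functions on $S$. Extend them to bounded continuous matrix functions $\Lambda_+$ and $\Lambda_-$ on
$Y'$, not necessarily invertible. As in Whitehead's lemma, put
\begin{equation}\label{A}
A=\left[\begin{pmatrix}1&\Lambda_+\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\Lambda_-&1\end{pmatrix}
\begin{pmatrix}1&\Lambda_+\\0&1\end{pmatrix}
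\begin{pmatrix}0&-1\\1&0\end{pmatrix}\right]\oplus1 .
\end{equation}
This is a map $Y'\to SL(N,\RR)$, and $A=\Lambda\oplus\Lambda^{-1}\oplus1$ on $S$. Scaling $\Lambda_\pm$
to zero and rotating the last factor, we get a bounded homotopy from $A$ to $1$. Let $\gamma'$ be the
field \eqref{gamma} for $D'$ with $u(w)$ replaced by $u(A(\zeta)w)$. Then $[\gamma']=[\gamma(D')]$ in
$K_c^1(Y')$.

For $\zeta=(x,v)\in S$ the matrix $A$ depends only on $x$, preserves $T_x$, and fixes the vectors
$b_x(\omega)$. Put
$$
\kappa(x,v)=(x,Av),\qquad (Vf)(w,z)=|\det\Lambda|^{1/2}f(Aw,z).
$$
By \eqref{cone} and \eqref{mu}, $\mu_{\kappa\zeta}=|\det\Lambda|\,A_*\mu_\zeta$. Hence $\kappa$ is a
homeomorphism of $S$, and $V:\cH_{\kappa\zeta}\to\cH_\zeta$ is a unitary isomorphism of continuous
fields. Conjugation by $V$ takes $u(w)$ to $u(Aw)$. By the Fourier transform along $T_x$ it takes
the symbol $\sigma_j(x,\xi)$ to $\sigma_j(x,h_j\xi)$. So \eqref{match} gives
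\begin{equation}\label{glue}
\gamma'(\zeta)=V\,\gamma(D)(\kappa\zeta)\,V^{-1},\qquad\zeta\in S.
\end{equation}
Attach $Y'$ to $Y$ along $S$ by $\kappa$, and glue the fields by $V$. We obtain a space $\widehat Y$ with
closed subsets $\widehat Y_j=Y_j\cup Y'_j$, and a class $[\widehat\gamma]\in K^1_c(\widehat Y)$ that
restricts to $[\gamma(D)]$ and $[\gamma(D')]$.

\begin{lemma}\label{cycle}
There is a unique class $[\widehat Y_j]\in H_N(\widehat Y_j)$ whose restriction to the complement of $S$
is $[\nu_j^\circ]+[\nu_j'^{\,\circ}]$.
\end{lemma}
\begin{proof}
Uniqueness follows from $\dim S<N$. For existence, we must show that the boundary of this sum in
$H_{N-1}(S\cap Y_j)$ is zero. The two halves coincide near $S$, so the boundary is $c+\kappa_*c$, where
$c=\partial[\nu_j^\circ]$. The last $L+1$ coordinates of $v$ make $S\cap Y_j$ a trivial vector bundle.
Since $\Lambda$ acts trivially on $\RR^L/T_x$, the map $\kappa$ is the automorphism
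$\Lambda^{-1}\oplus1$ of this bundle. Its determinant is negative, so $\kappa_*=-1$ by the Thom
isomorphism.
\end{proof}

\paragraph{3. Surgery theorem.}
Define
\begin{equation}\label{Ij}
I_j(\sigma_j,\sigma_j')=\langle\ch[\widehat\gamma],[\widehat Y_j]\rangle\in\mathbb Q .
\end{equation}
With the embeddings and $h$ fixed, this number depends only on $\sigma_j$ and $\sigma'_j$. It does not
depend on the extensions $\Lambda_\pm$, since they form a convex set.

\begin{theorem}\label{surgery}
Under condition \eqref{match} the following assertions hold.
\begin{enumerate}
\item[\rm1.] $\ind D+\ind D'=\sum_{j=0}^rI_j(\sigma_j,\sigma_j')$.
\item[\rm2.] $I_0(\sigma_0,\sigma'_0)=\ind_t(D\cup D')$.
\item[\rm3.] If $h$ is admissible, $j\ge1$, and $\sigma'_j=h_j^*\sigma_j$ over the whole of $M_j$, then
$I_j(\sigma_j,\sigma_j')=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The classes $[Y]+[Y']$ and $\sum_j[\widehat Y_j]$ in $H_N(\widehat Y)$ agree outside $S$, so they are
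equal. Pair them with $\ch[\widehat\gamma]$ and apply Theorem~\ref{general} to $D$ and $D'$.

2. Choose $\Lambda_\pm$ so that on $Y_0'=\nu_0'$ they depend only on $x\in M'$. Over
$B=M\cup_{\partial M}M'$ consider the subbundle $T\subset B\times\RR^N$ with fiber $T_x$ for $x\in M$ and
$A(x)T_x$ for $x\in M'$. The map $A$ on the second half identifies $\cT$ with $T^*$, the space
$\widehat Y_0$ with the quotient bundle $\RR^N/T$, and $\widehat\gamma$ with the field \eqref{gamma}
constructed from $T$ and $\widehat\sigma_0$. Since $\det A>0$, the orientations $[\widehat Y_0]$ and
$[\cT]$ correspond to each other in the sense of the Appendix. It remains to apply Lemma~\ref{todd}.

3. If $h$ is admissible, the formulas $\Lambda=\Lambda_l\circ p_l$ define $\Lambda$ continuously on all
of $Y_1\cup\dots\cup Y_r$. Take $\Lambda_\pm=\Lambda^{\pm1}$ there. Then $\kappa$ and $V$ are defined on
$Y'_j$, and \eqref{glue} holds on $Y_j'$. Thus $[\widehat\gamma]|_{\widehat Y_j}$ is the pull-back of
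$[\gamma(D)]$ under the proper map $id\cup\kappa:\widehat Y_j\to Y_j$. This map takes $[\widehat Y_j]$ to
zero, because $\kappa$ reverses the orientation of $\nu_j^\circ$ and $\dim S<N$.
\end{proof}

\section{Symmetries and homotopy invariants}\label{s6}

\paragraph{1. Symmetries.}
We extend the definition of \cite{SaSt} by allowing an arbitrary boundary automorphism.

\begin{definition}
A \emph{symmetry} $G=(g,h,e,f)$ consists of a diffeomorphism $g$ between two neighborhoods of $\cM_1$ in
$\cM$, a boundary automorphism $h$, and isomorphisms $e:E\to g^*E$, $f:F\to g^*F$ near $\partial M$. Put
$$
G\sigma_j=f^{-1}\bigl[h_j^*(dg)^*\sigma_j\bigr]e.
$$
An elliptic operator $D:L^2(\cM,E)\to L^2(\cM,F)$ is \emph{$G$-invariant} if $\sigma_j(D)=G\sigma_j(D)$
over $\partial M_j$ for all $j\ge0$.
\end{definition}

If $h$ is admissible, then for $j\ge1$ the expression $G\sigma_j$ is a symbol on the whole of $M_j$.

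\begin{example}
\emph{Orientation-reversing boundary automorphisms exist on every stratified manifold.} Let $\rho_l$ be
the radial function on the conical neighborhood $U_l\subset\cM\setminus\cM_{l+1}$ of $\cM_l^\circ$.
Choose continuous functions $\lambda_l\ge0$ with compact supports in $U_l$ whose sum is positive on
$\cM_1$. The covectors $d\rho_l$ are linearly independent wherever they are defined. Hence
$\vartheta_j=\sum_{l>j}\lambda_l\,d\rho_l$ is a nonvanishing section of $T^*\cM_j|_{\partial M_j}$. At the
points of $\partial_jM_i$ lying over $\partial M_j$, the section $\vartheta_i$ is the pull-back of
$\vartheta_j$. So the reflections $h_j$ along $\vartheta_j$, orthogonal for the metric induced from
$\RR^N$, satisfy \eqref{corner}. For conical points this is the reflection of the conormal variable
used in \cite{SSS}.

In contrast, an admissible $h$ that reverses orientation gives an automorphism of $T^*\cM_r$ with
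negative determinant. It can exist only if every component of $\cM_r$ has zero Euler characteristic.
\end{example}

\begin{example}
Let $r=1$ and $\cM_1=S^3$. Trivialize $T^*S^3$ and put $h_1=-\phi$, where $\phi:S^3\to SO(3)$ is the
double covering. This defines an admissible automorphism that reverses orientation. No nonzero power
of $h_1$ is homotopic to the identity, so $h_1$ cannot be deformed to an involution.
\end{example}

\paragraph{2. Invariants of the symbols.}
Let $D$ be $G$-invariant, and let $h$ reverse orientation. Take two copies of $\cM$, each with the
operator $D$. Near the singular set, identify the point $x$ of the second copy with the point $g(x)$ of
the first, and identify the bundles by $e$ and $f$. Then $G$-invariance becomes condition
\eqref{match}. So \eqref{indt} and \eqref{Ij} define the numbers
$$
\ind_t(D\cup D),\qquad \ind_j(\sigma_j(D),G)=\langle\ch[\widehat\gamma],[\widehat Y_j]\rangle,\quad j\ge1 .
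$$
The first depends only on $\sigma_0(D)$, and the $j$th only on $\sigma_j(D)$. They are homotopy
invariants. Indeed, let an elliptic symbol $\sigma_j$ vary continuously, and let the invariance condition
remain true for $\sigma_j|_{\partial M_j}$ and for the symbols $\sigma_i|_{\partial_jM_i}$, $i<j$, that it
determines. Then \eqref{gamma} gives a homotopy of $\widehat\gamma$ over $\widehat Y_j$.

\section{Index theorem for symmetric operators}\label{s7}

\begin{theorem}\label{main}
Let $G=(g,h,e,f)$ be any symmetry such that $h$ reverses orientation. Then every $G$-invariant elliptic
operator $D$ satisfies
\begin{equation}\label{split}
\ind D=\frac12\ind_t(D\cup D)+\frac12\sum_{j=1}^r\ind_j(\sigma_j(D),G).
\end{equation}
If $h$ is admissible, then
\begin{equation}\label{luke}
\ind_j(\sigma_j(D),G)=\ind\Op\bigl(\sigma_j(D)[G\sigma_j(D)]^{-1}\bigr),\qquad j\ge1 .
\end{equation}
In particular, \eqref{old} holds without the assumption $h^2=Id$.
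\end{theorem}
\begin{proof}
1. Assertions 1 and 2 of Theorem~\ref{surgery}, applied to the two copies of $D$, give \eqref{split}.

2. Let $h$ be admissible, and fix $j\ge1$. Since $\det h_j<0$, the stratum has positive dimension. By
$G$-invariance, the symbols $G\sigma_j(D)$ and $\sigma_j(D)$ agree over $\partial M_j$ and determine the
same symbols over $\partial_jM_i$ for $i<j$. So the collection $\sigma(D)$ remains compatible if its
$j$th component alone is replaced by $G\sigma_j(D)$. Let $D^{(j)}$ be an operator with this new symbol.

Apply Theorem~\ref{surgery} with $D$ on the first copy and $D^{(j)}$ on the second. The term $I_j$ vanishes
by assertion~3, and the other terms are the same as in step~1. Hence
$$
\ind D+\ind D^{(j)}=2\ind D-\ind_j(\sigma_j(D),G).
$$
Thus $\ind_j(\sigma_j(D),G)$ is the index of the product of $D$ with an almost inverse of $D^{(j)}$. All
symbols of this product equal $1$, except the $j$th, which is $\sigma_j(D)[G\sigma_j(D)]^{-1}$. Now
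\eqref{luke} follows from (P4).
\end{proof}

The remaining hypothesis on $h$ cannot be dropped. For the trivial symmetry this is noted in
\cite{SaSt}, and the obstruction for edges is studied in \cite{NSSS}.

\begin{proposition}\label{sharp}
Let $\cM_1\ne\emptyset$. Suppose that $\det h_0>0$ and that the transformation $\Phi=dg\circ h_0$ of
$T^*\cM|_{\partial M}$ has finite order. Consider $G$-invariant elliptic operators in trivial bundles, with
$e=f=1$. Their index cannot be written as $\sum_jJ_j(\sigma_j(D))$ with $J_0$ invariant under homotopies
of $G$-invariant elliptic interior symbols.
\end{proposition}
\begin{proof}
Let $X$ be the part of the cosphere bundle over the open faces of $M$ of codimension one. It is an
oriented manifold of dimension $2n-2$, and $\Phi$ preserves its orientation. Choose a point of $X$ whose
orbit has the maximal length $p$. For a small ball $W$ around it, the sets
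$W,\Phi W,\dots,\Phi^{p-1}W$ are disjoint and $\Phi^p=id$ on $W$. Take a map $(0,1)\times W\to U(n)$ that
equals $1$ outside a compact set and generates $\pi_{2n-1}(U(n))$. Transport it by the powers of $\Phi$
and extend it by $1$. We obtain a $\Phi$-invariant map $c:\RR\times X\to U(n)$.

Let $s\in[0,1]$ be a collar coordinate in $M$. The functions $c(s+\tau,\cdot)$, $0\le\tau\le1$, extended
by $1$, form a homotopy of $G$-invariant elliptic interior symbols that ends at~$1$. For $\tau=0$ the
symbol equals $1$ near $\partial M$. So $(c,1,\dots,1)$ is the symbol of a $G$-invariant operator, whose
index is $\pm p$ by the Atiyah--Singer theorem. But $\sum_jJ_j$ takes the same value on this operator as on
the identity.
\end{proof}

\section{Appendix. Contribution of the smooth stratum}

Let $N\ge2n+1$ be odd. Let $B$ be a compact polyhedron, $T\subset B\times\RR^N$ a subbundle of rank $n$,
and $\nu=\RR^N/T$ the quotient bundle. For an elliptic symbol $\sigma$ on $T^*$, formula \eqref{gamma}
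with $C_x=T_x$ and $D_x=\sigma(x,-i\partial/\partial t)$ defines a class $[\gamma(\sigma)]\in K^1_c(\nu)$.

If $B$ is a closed $n$-manifold, then an orientation of the total space of $\nu$, like an orientation of
the total space of $T^*$, amounts to an isomorphism between the orientation bundles of $B$ and $T$. This
gives a correspondence between the two kinds of orientations. We fix its sign so that the standard
orientations correspond when $B\subset\RR^N$ and $T=TB$.

\begin{lemma}\label{todd}
If $B$ is a closed $n$-manifold and the orientations $[\nu]$ and $[T^*]$ correspond, then
$$
\langle\ch[\gamma(\sigma)],[\nu]\rangle=\langle\ch[\sigma]\Td(T^*\otimes\CC),[T^*]\rangle .
$$
\end{lemma}
\begin{proof}
1. Let $B$ first be any compact polyhedron. The class $[\gamma(\sigma)]$ is additive and homotopy
invariant. It vanishes if $\sigma$ does not depend on the covariables. So we have a homomorphism
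$K^0_c(T^*)\to K^1_c(\nu)$, which is natural in $B$ and linear over $K^0(B)$.

Suppose that the bundle $T$ is oriented. The Chern character and the Thom isomorphisms turn this
homomorphism into a natural $H^{ev}(B)$-linear endomorphism $\ell$ of
$\bigoplus_{i\equiv n\,(2)}H^i(B;\mathbb Q)$. Extend $\ell$ to classes of the other parity by the rule
$\ell(c\times s)=\ell(c)\times s$, where $s$ generates $H^1(S^1)$. This is possible because
$\ell(c\times s)$ restricts to zero on $B\times\{pt\}$. The extension is linear over the whole of
$H^*(B)$, since an odd class $a$ can be replaced by the even class $a\times s$. Hence $\ell$ is
multiplication by the even class $\Theta(T)=\ell(1)$.

Reversing the orientation of $T$ changes the signs of both Thom classes and leaves $\Theta$ unchanged. So
$\Theta$ comes from the rational cohomology of the Grassmannian of unoriented $n$-planes in $\RR^N$.
Passing to the orientation cover, we see that the same description holds for nonorientable $T$. For a
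closed $n$-manifold $B$ we get
\begin{equation}\label{theta}
\langle\ch[\gamma(\sigma)],[\nu]\rangle=\langle\ch[\sigma]\,\Theta(T),[T^*]\rangle ,
\end{equation}
after absorbing into $\Theta$ a sign that depends only on $n$ and $N$. Since $N\ge2n+1$, in degrees at most
$n$ the class $\Theta(T)$ is a universal polynomial in the Pontryagin classes of $T$.

2. Let $B\subset\RR^N$ be a closed smooth $n$-manifold and $T=TB$. By Theorem~\ref{general}, the left side
of \eqref{theta} is the index of an operator with symbol $\sigma$. Comparing with the Atiyah--Singer
formula \cite{AS} for all $\sigma$ and using Poincar\'e duality, we obtain
$\Theta(TB)=\Td(T^*B\otimes\CC)$. Now let $4k\le n$, and take for $B$ the products
$\CC P^{2k_1}\times\dots\times\CC P^{2k_m}\times(S^1)^{n-4k}$ with $\sum k_i=k$. By Thom's theorem on the
independence of Pontryagin numbers \cite[\S16]{MS}, the universal polynomials $\Theta$ and $\Td$ agree in
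degree $4k$. So they agree in all degrees at most $n$, and \eqref{theta} is the required formula.
\end{proof}

\end{document}
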